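# Charge stiffness and correlation length of the half-filled Hubbard model in one and more dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the charge stiffness $D_c$ of the half-filled Hubbard model on a $d$-dimensional torus of side $L$ is bounded below by the square of the equal-time Green's function $G$ at distance $L/2$, up to a power of $L$. The inequality holds for every repulsion $U$ and assumes no spectral gap. It applies to the ordinary ring and, for $d\geq2$, to the model with flux $\pi$ per plaquette. Combined with the Bethe ansatz result of Stafford and Millis for $D_c$, it gives $|G(x)|\leq G(1)e^{-(x-1)/\xi}$ in the chain for all $U>0$, with their exact length $\xi$. This establishes one of the two inequalities in their conjecture on $G$. We show that the same length bounds the correlations of every charged operator, uniformly in its support. Without using integrability, we then obtain matching upper and lower bounds in every dimension: at strong coupling, both $D_c$ and $G$ decay at the rate $\ln(U/t)+O(1)$.

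## I. INTRODUCTION

A Mott insulator can be recognized in two ways. Its energy is insensitive to a magnetic flux, and an added electron does not propagate through it. The first property is measured by Kohn's charge stiffness $D_c$ [1], and the second by the Green's function $G$. The relation between them is not obvious, because the spin excitations are typically gapless.

For the half-filled Hubbard ring with $L\equiv2\pmod4$ sites, Stafford and Millis [2] found from the Lieb-Wu equations [3] that

$$D_c(L)\simeq D(U)\,L^{1/2}e^{-L/\xi},\qquad \frac1\xi=\frac{4t}{U}\int_1^\infty dy\,\frac{\ln(y+\sqrt{y^2-1})}{\cosh(2\pi ty/U)}. \tag{1.1}$$

They made two further claims. One is that $G$ decays with the same length $\xi$ at all $U$, which they supported in the limits of weak and strong coupling. The other is that the exponential laws for $D_c$ and $G$, with $1/\xi=\ln(U/t)+\text{const}$, hold at large $U$ in any dimension.

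Umeno, Shiroishi, and Klümper [4] confirmed the first claim numerically and pointed out that a proof was lacking. Nakamura and Hatano [5] identified $1/\xi$ with a complex zero of the holon dispersion. Such an identification selects one excitation and does not itself bound $G$. Equation (1.1) has since been extended to nonlinear Drude weights [6].

Beyond integrable models, Watanabe [7] proved insensitivity to flux when there is a gap to all excitations. Grover [8] recently removed that assumption for the Hubbard model with $U>4(1+\sqrt2)dt$. He bounded the flux dependence of the energy by $e^{-cL}$ with $c\sim\ln(U/t)$, and showed that $G$ decays at a rate of at least $\ln[U/(4(1+\sqrt2)dt)]$. These are upper bounds at strong coupling. They do not give the length (1.1), and they allow a much faster decay.

In this paper we consider the ring for $d=1$ and the torus with flux $\pi$ per plaquette for $d\geq2$. Our central result is that, for every $U\geq0$,

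$$D_c(L)\;\geq\;\frac{t}{3L^d}\,\frac{G(L/2)^2}{G(1)}. \tag{1.2}$$

Together with Eq. (1.1), it implies for the infinite chain, at every $U>0$,

$$|G(x)|\leq G(1)\,e^{-(x-1)/\xi}. \tag{1.3}$$

More generally, let $A$ and $B$ be local operators on opposite sides of an interval of $\ell$ sites, and let $A$ change the electron number by a definite nonzero amount. Then

$$|\langle AB\rangle|\leq\|A\|\,\|B\|\,e^{-\ell/\xi}. \tag{1.4}$$

Finally, put $u=t/(U+t)$. In every dimension there are constants $c,C>0$, depending only on $d$, such that

$$(cu)^{L-1}\leq D_c(L)/t\leq(Cu)^{L-1},\qquad (cu)^x\leq|G(x)|\leq(Cu)^x \tag{1.5}$$

for all $U\geq0$ and odd $x\leq L/2$. The upper bound on $G$ is contained in Ref. [8].

Equations (1.2) and (1.5) are unconditional. Equations (1.3) and (1.4) use published Bethe ansatz results for the energy, which we state where they are needed. We do not prove that the decay rate of $G$ equals $1/\xi$. We show that it lies between $1/\xi$ and $1/\xi$ plus a constant independent of $U$.

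Section II sets up the formalism, and Sec. III proves Eq. (1.2). The chain is treated in Sec. IV and arbitrary dimension in Sec. V. Section VI contains our conclusions. Three calculations are placed in the Appendixes.

## II. FORMALISM

We work on the periodic lattice $\Lambda$ of side $L=2m$, with $m\geq3$ odd. The Hamiltonian acts on the full Fock space:

$$H=-\sum_{\mathbf r,\kappa,\sigma}t_\kappa(\mathbf r)\left(c^\dagger_{\mathbf r+\mathbf e_\kappa,\sigma}c_{\mathbf r\sigma}+\text{H.c.}\right)+\frac U2\sum_{\mathbf r}(n_{\mathbf r}-1)^2, \tag{2.1}$$

where $t_\kappa(\mathbf r)=t(-1)^{r_1+\dots+r_{\kappa-1}}$ and $t>0$. Translations and permutations of the axes preserve all fluxes, so they are symmetries up to gauge transformations. Let $E_0(\Phi)$ be the ground state energy with a twist $\Phi$ along the first axis. We define

$$D_c=\tfrac12L^{2-d}E_0''(0),\qquad G(x)=\langle c^\dagger_{x\mathbf e_1,\sigma}c_{\mathbf 0\sigma}+\text{H.c.}\rangle . \tag{2.2}$$

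Write $c_{\mathbf r\sigma}=i^{r_1+\dots+r_d}f_{\mathbf r\sigma}$, so that $f$ is antiperiodic. Introduce Majorana operators by $f_\uparrow=(\gamma^1+i\gamma^2)/2$ and $f_\downarrow=(\gamma^3+i\gamma^4)/2$. With $P_{\mathbf r}=(-1)^{n_{\mathbf r}}$,

$$H=-\frac12\sum_{\mathbf r,\kappa,\alpha}t_\kappa(\mathbf r)\,i\gamma^\alpha_{\mathbf r}\gamma^\alpha_{\mathbf r+\mathbf e_\kappa}+\frac U4\sum_{\mathbf r}(1+P_{\mathbf r}). \tag{2.3}$$

Rotations of the index $\alpha$ form the $SO(4)$ symmetry of the model [9]. We write $\mathbf r=(j,\mathbf y)$ and omit $\mathbf y$ when it is zero.

We use the reflection positivity found by Lieb [10], in its Majorana form [11]. Let $\theta$ be the antilinear automorphism $\gamma^\alpha_{j,\mathbf y}\mapsto\gamma^\alpha_{1-j,\mathbf y}$. For operators $A,B$ on the half $1\leq j\leq m$, put $A\circ B=\theta(A)B$ if both are even and $A\circ B=i\theta(A)B$ if both are odd. Then

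$$H=h+\theta(h)-\frac t2\sum_\mu\gamma_\mu\circ\gamma_\mu .$$

Here $h$ contains the terms within that half, and $\mu$ runs over the Majorana operators in its two boundary layers, $j=1$ and $j=m$.

States can be identified with matrices $X$ on the Fock space of the half, with scalar product $\operatorname{Tr}X^\dagger Y$. As shown in Appendix A, this can be done so that $A\circ B$ acts as $X\mapsto BXA^\dagger$. Thus

$$HX=hX+Xh-\frac t2\sum_\mu\gamma_\mu X\gamma_\mu . \tag{2.4}$$

Appendix A also shows that the ground state is unique and is an even, positive definite matrix $W$, which we normalize by $\operatorname{Tr}W^2=1$. It is therefore an $SO(4)$ singlet, and in particular half filled. The formula

$$(A,B)=\operatorname{Tr}(WA^\dagger WB)$$

defines a scalar product, whose norm we denote by $|A|$. It equals $\langle A\circ B\rangle$ when $A$ and $B$ have the same parity.

Let $g(x)=\langle i\gamma^\alpha_0\gamma^\alpha_x\rangle$. For even $x$ with $0<x<L$, $G$ vanishes by $SO(4)$ symmetry, and $g$ vanishes because Eq. (2.1) is real. For odd $x$, $G(x)=(-1)^{(x-1)/2}g(x)$. Translation invariance gives

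$$g(j+k-1)=(\gamma^\alpha_j,\gamma^\alpha_k),\qquad 1\leq j,k\leq m. \tag{2.5}$$

Hence $0<g(x)\leq1$ for odd $x<L$. Antiperiodicity gives $g(L-1)=g(1)$, and the Schwarz inequality gives

$$g(x)^2\leq g(x-2)\,g(x+2),\qquad x=3,5,\dots,L-3. \tag{2.6}$$

## III. RELATION OF THE STIFFNESS TO THE GREEN'S FUNCTION

### A. The stiffness as a sum of squares

It is useful to consider twists more general than a flux. For a real antisymmetric matrix $r$, replace the sum in Eq. (2.4) by $\sum_{\mu\nu}(e^{\epsilon r})_{\mu\nu}\gamma_\mu X\gamma_\nu$, and call the ground state energy $E_r(\epsilon)$. Define

$$\mathcal L=H-E_0,\qquad \mathcal E(X)=\operatorname{Tr}X^\dagger\mathcal LX\geq0,\qquad \chi(O)=\langle O\mathcal L^{-1}O\rangle ,$$

the last for Hermitian $O$ with $\langle O\rangle=0$. Second-order perturbation theory gives

$$\tfrac12E_r''(0)=\frac t4\sum_\mu|(r\gamma)_\mu|^2-\chi(V_r),\qquad V_rX=-\frac t2\sum_{\mu\nu}r_{\mu\nu}\gamma_\mu X\gamma_\nu . \tag{3.1}$$

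In an insulator these two terms almost cancel. The following identity carries out the cancellation exactly. There is a Hermitian matrix $K$, depending on $r$, such that

$$\tfrac12E_r''(0)=\mathcal E(Z)+\frac t4\sum_\mu|\delta\gamma_\mu+(r\gamma)_\mu|^2, \tag{3.2}$$

where $\delta A=i[K,A]$ and $Z=\frac12\delta W$. The proof is in Appendix B.

Since the right side is nonnegative, Eq. (3.1) yields a susceptibility bound of the type known as Gaussian domination [12]:

$$\chi(V_r)\leq\frac t4\sum_\mu|(r\gamma)_\mu|^2. \tag{3.3}$$

We shall use Eq. (3.2) for the flux, and Eq. (3.3) for a twist that mixes the two boundary layers.

### B. Lower bound on $D_c$

A flux is generated by $(r\gamma)^1=\gamma^2$, $(r\gamma)^2=-\gamma^1$, and likewise for $\gamma^3,\gamma^4$, throughout the layer $j=m$, with $r=0$ on the layer $j=1$. Put

$$a=\gamma^1_1,\quad a'=\gamma^2_1,\quad b=\gamma^1_m,\quad b'=\gamma^2_m .$$

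Each has squared norm $g(1)$. Keeping four terms of the sum in Eq. (3.2), we have

$$\tfrac12E_0''(0)\geq\mathcal E(Z)+\frac t4\left(|\delta a|^2+|\delta a'|^2+|\delta b+b'|^2+|\delta b'-b|^2\right). \tag{3.4}$$

When the stiffness is small, $K$ thus acts as a charge that detects one boundary and ignores the other. This forces the two boundaries to be weakly correlated, as we now show.

For Hermitian $A$ and $B$, the identity $\operatorname{Tr}\delta(WAWB)=0$ reads

$$(\delta A,B)+(A,\delta B)=-4\operatorname{Re}\operatorname{Tr}(ZAWB).$$

Apply it to the pairs $a,b'$ and $a',b$. Since $(a,b)=(a',b')=g(m)$,

$$\begin{aligned}2g(m)={}&(a',\delta b+b')-(a,\delta b'-b)+(\delta a',b)-(\delta a,b')\\&-4\operatorname{Re}\operatorname{Tr}\left[Z(aWb'-a'Wb)\right].\end{aligned} \tag{3.5}$$

The first line is controlled by Eq. (3.4). To bound the second without a spectral gap, introduce the operators $O_j=i\gamma^1_j\gamma^2_{j+m}$, which join opposite points. Using $\gamma_{j+L}=-\gamma_j$, one finds

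$$O_0X=b'Xa,\qquad O_1X=aXb',\qquad O_{m+1}X=a'Xb. \tag{3.6}$$

The twist that rotates $a$ into $b'$ has $V_r=-\frac t2(O_1-O_0)$. Equation (3.3) therefore gives $\chi(O_1-O_0)\leq2g(1)/t$. By translation invariance the same bound holds for every $O_{j+1}-O_j$. Since $\chi^{1/2}$ obeys the triangle inequality, adding $m$ such differences gives

$$\chi(O_1-O_{m+1})\leq2m^2g(1)/t. \tag{3.7}$$

The trace in Eq. (3.5) is the overlap of $Z$ with $(O_1-O_{m+1})W$, which is orthogonal to $W$. Its modulus is thus at most $[\mathcal E(Z)\,2m^2g(1)/t]^{1/2}$. Applying the Schwarz inequality to the five terms of Eq. (3.5) and using Eq. (3.4), we obtain

$$4g(m)^2\leq\tfrac12E_0''(0)\,\frac{g(1)}t\,(16+32m^2).$$

Since $4+2L^2\leq3L^2$, this proves Eq. (1.2).

## IV. THE CORRELATION LENGTH OF THE HUBBARD CHAIN

In this section $d=1$, $t=1$, and $U>0$. The ground state of the infinite chain means any limit of the ring ground states along a sequence $L\to\infty$.

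### A. The Green's function

We need from Ref. [2] only the following consequence of Eq. (1.1):

$$D_c(L)\leq e^{-L/\xi+o(L)}. \tag{4.1}$$

Equation (1.2) then gives $g(m)\leq e^{-m/\xi+o(L)}$. For odd $x<m$, the convexity (2.6) implies

$$g(x+2)\leq g(x)^{1-\vartheta}g(m)^\vartheta,\qquad\vartheta=\frac2{m-x}.$$

Let $L\to\infty$ at fixed $x$. All prefactors disappear, and

$$|G(x+2)|\leq e^{-2/\xi}|G(x)|. \tag{4.2}$$

This proves Eq. (1.3).

In the limit, Eq. (2.5) shows that $g(j+k-1)$ is a positive semidefinite Hankel matrix, so $g$ is a moment sequence. Together with Eq. (4.2), this gives a positive measure $\mu$ such that

$$G(2n+1)=(-1)^n\int_0^{e^{-2/\xi}}s^n\,d\mu(s).$$

The decay rate $1/\xi_G=-\lim x^{-1}\ln|G(x)|$, taken over odd $x$, therefore exists and is at least $1/\xi$. The momentum distribution is

$$n(k)=\frac12+\cos k\int_0^{e^{-2/\xi}}\frac{(1+s)\,d\mu(s)}{(1-s)^2+4s\cos^2k}, \tag{4.3}$$

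and it is analytic for $|\operatorname{Im}k|<1/\xi$.

### B. Arbitrary charged operators

To prove Eq. (1.4) we use two further Bethe ansatz results.

1. The full flux dependence obeys $\max_\Phi[E_0(\Phi)-E_0(0)]\leq e^{-L/\xi+o(L)}$ [2].
2. The lowest excitation energy at $\Phi=0$ is of order $1/L$ [3, 13]. We need only that it exceeds $L^{-2}$ for large $L$.

By the second result, the thermal state at $\beta=L^4$ differs from the ground state by $O(4^Le^{-L^2})$, so we may work with it instead. Let $H_e(\Phi)$ have the whole flux on the bond $e$, let $\mathcal Z(\Phi)$ be its partition function, and define

$$\langle O\rangle^e_Q=\frac1{\mathcal Z(0)}\int_0^{2\pi}\frac{d\Phi}{2\pi}\,e^{-iQ\Phi}\operatorname{Tr}\left[Oe^{-\beta H_e(\Phi)}\right]. \tag{4.4}$$

This is the part of the thermal average in which a net charge $Q$ crosses $e$. Since $\mathcal Z(\Phi)\geq e^{-\beta E_0(\Phi)}$,

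$$p\equiv\sum_{Q\neq0}\langle1\rangle^e_Q\leq\beta\max_\Phi[E_0(\Phi)-E_0(0)]+4^Le^{-L^2}\leq e^{-L/\xi+o(L)}. \tag{4.5}$$

The averages (4.4) have three properties.

(a) A gauge transformation moves $e$ across any arc. This shifts $Q$ by $\pm q$ if $O$ changes the charge on that arc by $q$, and leaves $Q$ unchanged if the arc misses the support of $O$.

(b) If $e$ is one of the two bonds bounding the half ring, then $\langle A\circ B\rangle^e_Q$ is a positive semidefinite form. To see this, write the hopping across each of these bonds as $X\mapsto-\sum_\sigma(f_\sigma^\dagger Xf_\sigma+f_\sigma Xf_\sigma^\dagger)$. Expanding in these terms expresses $e^{-\beta H}$ as a sum of maps $X\mapsto MXM^\dagger$, each with a definite $Q$. Each map contributes $\overline{\operatorname{Tr}(AM)}\operatorname{Tr}(BM)$ to the trace.

(c) If $O$ is even and lies in any half ring bounded by $e$, and $S$ is a set of nonzero integers, then

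$$\Big|\sum_{Q\in S}\langle O\rangle^e_Q\Big|\leq\|O\|\sqrt p .$$

This is the Schwarz inequality for the form in (b), summed over $S$ and applied to $1$ and $O$.

We now iterate the Schwarz inequality, in the manner of Ref. [14]. Let $A$ have charge $q\neq0$ and be supported on the sites $1,\dots,s$, and let $A_n$ be its translate by $n$ sites. With $e=(m,m+1)$, put

$$F(n)=\langle A_n\circ A_n\rangle,\qquad F_0(n)=\langle A_n\circ A_n\rangle^e_0 .$$

By (b), $0\leq F_0\leq F\leq\|A\|^2$. For fixed $n$ and large $L$, the operator $A_n\circ A_n$ fits into a half ring that is reached from $e$ without crossing its support. Properties (a) and (c) then give $F(n)-F_0(n)\leq\|A\|^2\sqrt p$.

By translation invariance and (a), $\langle A_j\circ A_k\rangle^e_0$ depends only on $j+k$ as long as $j+s<m$ and $k+s<m$. Property (b) then makes $F_0$ logarithmically convex in this range.

At $n_*=(m+1)/2$, the operator $A_{n_*}\circ A_{n_*}$ lies in the half ring $n_*+1,\dots,n_*+m$. Moving $e$ across $A_{n_*}$ to the boundary of that half ring changes $Q$ from $0$ to $\pm q$. Hence (c) gives $F_0(n_*)\leq\|A\|^2\sqrt p$. Interpolating between $0$ and $n_*$, we find

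$$F(n)\leq\|A\|^2\left(p^{\,n/(m+1)}+\sqrt p\right). \tag{4.6}$$

By Eq. (4.5), $F(n)\leq\|A\|^2e^{-2n/\xi}$ in the infinite chain.

Finally, let $B$ be supported on $j\leq0$. Only its component of charge $-q$ contributes to $\langle A_\ell B\rangle$. That component equals $\theta(B')$ for some $B'$ on $j\geq1$ with $\|B'\|\leq\|B\|$. Therefore

$$|\langle A_\ell B\rangle|\leq\langle B'\circ B'\rangle^{1/2}F(\ell)^{1/2}\leq\|A\|\,\|B\|\,e^{-\ell/\xi}.$$

If $B$ lies on the other side of $A$, we exchange the roles of $A$ and the charged component of $B$. This proves Eq. (1.4).

## V. THE EXPONENTIAL LAW IN ANY DIMENSION

In this section and in Appendix C, $c$ and $C$ are positive constants that depend only on $d$ and may change from line to line.

### A. Lower bounds

By Eq. (2.6), the ratio $g(x+2)/g(x)$ increases with $x$. A bound at short distance therefore extends to all distances. In Appendix C we show, uniformly in $L$, that

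$$cu\leq g(1)\leq Cu,\qquad g(3)\geq cu^2g(1). \tag{5.1}$$

It follows that $g(x)\geq(cu)^x$ for odd $x$. Equation (1.2) then gives

$$D_c\geq\frac t{3L^d}\,g(1)\,(cu^2)^{m-1}\geq t(cu)^{L-1},$$

where the power of $L$ has been absorbed into the constant. These are the lower bounds in Eq. (1.5).

### B. Upper bounds

The diamagnetic term alone gives $D_c\leq t$, which suffices for $U<24dt$. For larger $U$ we use the expansion of Grover [8], which builds on Ref. [15]. One additional symmetry argument is needed to reach the second derivative of the energy.

Expand $\mathcal Z(\Phi)$ in the hopping, in the occupation basis. In each history, the time intervals during which a site is empty or doubly occupied are joined by hops into disjoint closed curves. Orient the curves forward in time on doublons and backward on holes. Every hop then lies on one curve and is traversed in the direction of the electron. A history carries the phase $\exp(i\Phi\sum_\Gamma w_\Gamma)$, where $w_\Gamma$ is the winding number of the curve $\Gamma$ along the first axis.

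Fix a curve with $n$ hops and total duration $\lambda$ on its sites. Grover's Eq. (7) bounds the modulus of the total amplitude of all histories containing it, at $\Phi=0$, by

$$\mathcal Z(0)\,(\sqrt2\,t)^ne^{-U\lambda/2}. \tag{5.2}$$

The quantity $-\mathcal Z''(0)$ is the sum of the amplitudes weighted by $\sum_{\Gamma,\Gamma'}w_\Gamma w_{\Gamma'}$. We claim that the terms with $\Gamma\neq\Gamma'$ cancel.

Consider the even unitary $R_{\mathbf r}=\exp[\frac{i\pi}2(f^\dagger_{\mathbf r\uparrow}f^\dagger_{\mathbf r\downarrow}+\text{H.c.})]$. It exchanges a doublon with a hole and acts as the identity on singly occupied states. By $SO(4)$ symmetry, $R_{\mathbf r}R_{\mathbf r'}$ commutes with the hopping between $\mathbf r$ and $\mathbf r'$.

Write each hop of $\Gamma$ as the hopping term between projectors onto its initial and final states, and conjugate it by $R_{\mathbf r}R_{\mathbf r'}$. This exchanges doublons and holes along $\Gamma$ and leaves the rest of the history unchanged. The factors $R$ and $R^\dagger$ at the two ends of each interval of $\Gamma$ commute with everything in between, so they cancel in the trace. The new history thus has the same amplitude, while $w_\Gamma$ alone has changed sign. This proves the claim.

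It remains to sum $w_\Gamma^2$ times the bound (5.2) over single curves. The position and time of a first hop give a factor $\beta L^d$. Each hop has $2d$ directions. Each of the first $n-1$ intervals gives $2\int_0^\infty e^{-Us/2}ds=4/U$, and the last interval has at most two choices. A winding curve has $n\geq L$ and $|w_\Gamma|\leq n/L$. Hence

$$\frac{|\mathcal Z''(0)|}{\beta\mathcal Z(0)}\leq4\sqrt2\,dt\,L^d\sum_{n\geq L}\Big(\frac nL\Big)^2\Big(\frac{8\sqrt2\,dt}U\Big)^{n-1}. \tag{5.3}$$

The ground state is nondegenerate and $E_0'(0)=0$, so the left side tends to $|E_0''(0)|$ as $\beta\to\infty$. For $U\geq24dt$ the geometric ratio is below $1/2$, and we obtain $D_c\leq t(Cu)^{L-1}$.

Equations (1.2) and (5.1) now give $g(m)\leq(Cu)^m$. Logarithmic convexity between $1$ and $m$ gives $g(x)\leq(Cu)^x$, which completes the proof of Eq. (1.5).

For the chain, Eqs. (1.1) and (1.5) show that both $1/\xi$ and $1/\xi_G$ lie within a constant of $\ln(1/u)$. Combined with Sec. IV A, this gives

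$$0\leq\frac1{\xi_G}-\frac1\xi\leq\text{const}\qquad\text{for all }U>0. \tag{5.4}$$

In particular, $\xi_G/\xi\to1$ at strong coupling. Here the limit of large distance is taken first, whereas the expansion in Ref. [2] takes $U\to\infty$ at fixed distance.

## VI. CONCLUSIONS

We have shown that a small charge stiffness forces a small Green's function, even when the spin sector is gapless. In the Hubbard chain, the length that Stafford and Millis extracted from the stiffness therefore bounds the decay of $G$, and of every other charged correlation function, at all couplings.

Read in the opposite direction, the inequality bounds the stiffness from below in models that have no exact solution. It shows that in the $\pi$-flux model the stiffness is of order $t^L/U^{L-1}$ at strong coupling, up to a factor $e^{O(L)}$, in every dimension. Both sides of Eq. (1.2) are of this order, so the inequality is sharp in its dependence on $t/U$.

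Two questions remain open. The first is the equality $\xi_G=\xi$, which is strongly supported by the numerical results of Ref. [4]. It requires that the measure in Eq. (4.3) extend to the upper limit of the integral. The second is a lower bound for $d\geq2$ without flux through the plaquettes, where the reflection positivity used here is not available.

## APPENDIX A: MATRIX FORM OF THE GROUND STATE

Let $P$ be the fermion parity of the half $1\leq j\leq m$, and let $\Pi(X)=PXP$. For $1\leq j\leq m$, let $\gamma^\alpha_{j,\mathbf y}$ act on matrices by left multiplication, and let $\gamma^\alpha_{1-j,\mathbf y}$ act as

$$X\mapsto i\,\Pi(X)\,\gamma^\alpha_{j,\mathbf y}. \tag{A1}$$

These maps are self-adjoint and obey the Majorana relations. The dimension is that of the full Fock space, so the two representations are equivalent.

For even $A,B$, the operator $A\circ B$ acts as $X\mapsto BXA^\dagger$. For odd $A,B$, it acts as $X\mapsto B\,\Pi(X)A^\dagger$. We remove $\Pi$ by the unitary map that fixes even matrices and multiplies odd matrices on the left by $P$. This gives Eq. (2.4).

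Uniqueness follows by Lieb's argument [16]. Since $H$ commutes with $X\mapsto X^\dagger$, the ground states may be taken Hermitian. If $X=X_+-X_-$ is split into positive and negative parts, then replacing it by $X_++X_-$ lowers the energy by $2t\sum_\mu\operatorname{Tr}(X_+\gamma_\mu X_-\gamma_\mu)\geq0$. Thus $X_+$ and $X_-$ are ground states or zero.

Now let $X\geq0$ be a ground state and suppose $Xv=0$. The expectation of $HX=E_0X$ in $v$ gives $X\gamma_\mu v=0$ for all $\mu$. Applying the same equation to $v$ then gives $Xhv=0$. The kernel of $X$ is therefore invariant under $h$ and the boundary Majorana operators.

These generate all matrices, because $[h,\gamma^\alpha_{j,\mathbf y}]$ is a nonzero multiple of $\gamma^\alpha_{j+1,\mathbf y}$ plus a polynomial in the layers up to $j$. Hence $X>0$, and every Hermitian ground state is definite. Two definite matrices cannot be orthogonal, so the ground state $W$ is unique. Since $PWP$ is also a positive ground state, $W$ is even.

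## APPENDIX B: DERIVATION OF EQ. (3.2)

The norm $|A|$ and the squares of commutators below are familiar from the theory of noncommutative Dirichlet forms [17], but we need only a direct calculation.

Since $r$ is antisymmetric, $V_rW$ is anti-Hermitian, and so is $Y=-\mathcal L^{-1}V_rW$. We have

$$-\chi(V_r)=\mathcal E(Y)+2\operatorname{Tr}(Y^\dagger V_rW). \tag{B1}$$

Because $W>0$, we can write $Y=\frac i2(KW+WK)$ with $K$ Hermitian. Then $iKW=Y+Z$, where $Z=\frac i2[K,W]$ is Hermitian. The trace of the product of a Hermitian and an anti-Hermitian matrix is imaginary, so

$$\mathcal E(Y)-\mathcal E(Z)=\operatorname{Re}\operatorname{Tr}\left[KW\,\mathcal L(KW)\right].$$

Put $h'=h-E_0/2$. The terms containing $h'$ contribute $\operatorname{Tr}[KWK(Wh'+h'W)]$. The eigenvalue equation gives $Wh'+h'W=\frac t2\sum_\mu\gamma_\mu W\gamma_\mu$. Hence

$$\mathcal E(Y)-\mathcal E(Z)=\frac t2\sum_\mu\left[|\gamma_\mu K|^2-\operatorname{Re}(K\gamma_\mu,\gamma_\mu K)\right]=\frac t4\sum_\mu|\delta\gamma_\mu|^2, \tag{B2}$$

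where we used $|A|=|A^\dagger|$. Cyclicity of the trace and antisymmetry of $r$ give

$$2\operatorname{Tr}(Y^\dagger V_rW)=\frac{it}2\sum_{\mu\nu}r_{\mu\nu}\operatorname{Tr}\left[(KW+WK)\gamma_\mu W\gamma_\nu\right]=\frac t2\sum_\mu\big(\delta\gamma_\mu,(r\gamma)_\mu\big). \tag{B3}$$

Inserting Eqs. (B1)–(B3) into Eq. (3.1) completes the square and gives Eq. (3.2).

## APPENDIX C: THE GREEN'S FUNCTION AT SHORT DISTANCE

Let $\varrho=\langle(n_{\mathbf r}-1)^2\rangle$. All bonds are equivalent, so

$$E_0/L^d=-2dt\,g(1)+U\varrho/2 .$$

A product of two-site ground states has energy $-\frac12(\sqrt{U^2/4+4t^2}-U/2)\leq-tu$ per site. Therefore $g(1)\geq u/(2d)$ and $U\varrho\leq4dt\,g(1)$.

The ground state $\Omega$ satisfies $\|(1+P_{\mathbf r})\Omega\|=2\sqrt\varrho$. From $2B=\{1+P_{\mathbf r},B\}-\{P_{\mathbf r},B\}$ we get, for any operator $B$,

$$|\langle B\rangle|\leq2\sqrt\varrho\,\|B\|+\tfrac12\|\{P_{\mathbf r},B\}\|. \tag{C1}$$

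The choice $B=i\gamma^1_0\gamma^1_1$ gives $g(1)\leq2\sqrt\varrho$. Hence $U\sqrt\varrho\leq8dt$ and $g(1)\leq Cu$.

To bound $g(3)$, write $\gamma_j$ for $\gamma^1_j$ and remove one Majorana bond:

$$\mathcal L_0=\mathcal L+\frac t2\,i\gamma_0\gamma_1 .$$

For $0\leq s\leq1/t$ we have $\|e^{-s\mathcal L_0}\|\leq2$. Expanding in the remaining crossing terms gives $e^{-s\mathcal L_0}X=\sum_kM_kXM_k^\dagger$ on even matrices, where the sum includes integrals over times. In the representation (A1), the same formula holds on odd matrices with a sign for each $k$.

Since $\mathcal L_0W=\frac t2\gamma_1W\gamma_1$,

$$W=e^{-\tau\mathcal L_0}W+\frac t2\int_0^\tau ds\,e^{-s\mathcal L_0}(\gamma_1W\gamma_1).$$

Both terms are positive matrices. Taking the trace against $\gamma_2W\gamma_2$ and dropping the first term gives

$$g(3)\geq\frac t2\int_0^\tau ds\sum_k|\gamma_2M_k\gamma_1|^2 .$$

Now define

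$$\phi(s)=\langle\gamma_2e^{-s\mathcal L_0}\gamma_1\rangle=\sum_k\pm(M_k,\gamma_2M_k\gamma_1).$$

Because $\sum_k|M_k|^2=\langle e^{-s\mathcal L_0}\rangle\leq2$, the Schwarz inequality yields, for $\tau\leq1/t$,

$$g(3)\geq\frac t4\int_0^\tau|\phi(s)|^2\,ds. \tag{C2}$$

We have $|\phi(0)|=g(1)$, and it remains to bound $\phi'$. Commuting $\mathcal L_0$ through $\gamma_1$ gives

$$\big\|\mathcal L_0\gamma_1\Omega-\tfrac U2P_1\gamma_1\Omega\big\|\leq Ct .$$

Thus $|\phi'(s)|\leq Ct+\frac U2|\langle B\rangle|$ with $B=\gamma_2e^{-s\mathcal L_0}P_1\gamma_1$. The parity $P_2$ anticommutes with $\gamma_2$ and commutes with $P_1\gamma_1$. Only the hopping terms at site 2 fail to commute with it, so

$$\|\{P_2,B\}\|=\|[P_2,e^{-s\mathcal L_0}]\|\leq Cts .$$

Equation (C1) now gives

$$|\phi'(s)|\leq C\,(t+U\sqrt\varrho+Uts)\leq Ct\qquad\text{for }s\leq1/(U+t).$$

Since $g(1)\geq u/(2d)$, it follows that $|\phi(s)|\geq g(1)/2$ up to $\tau=c/(U+t)$. Equation (C2) then yields $g(3)\geq cu\,g(1)^2\geq cu^2g(1)$, which completes the proof of Eq. (5.1).
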